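\documentclass{amsart}
\usepackage{amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\im}{im}
\newcommand{\conn}[1]{\lvert #1 \rvert}
\begin{document}

\title[Genericity of vanishing lines]
{Genericity of vanishing lines, without convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, using only finite subquotients of the Adams
tower, of the theorem of Hopkins, Palmieri, and Smith that vanishing
lines in generalized Adams spectral sequences are generic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Fix a ring spectrum $E$, and write $E_{r}^{s,t}(X)$, $r \geq 1$, for
the $E$-based Adams spectral sequence of a spectrum $X$.  Hopkins,
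Palmieri, and Smith \cite{hps} proved that the $E$-complete spectra for
which some $E_{r}$-term has a vanishing line of a given slope form a
thick subcategory.  In this note we prove their theorem directly from
the description of $E_{r}$ as the image of a map.  The question of what
the spectral sequence converges to does not come up.

\begin{definition}
A property of spectra is \emph{generic} if it passes to retracts, and
if it holds for all three terms of a cofibration as soon as it holds
for two of them.
\end{definition}

The symbol $\conn{W}$ stands for the connectivity of a finite spectrum
$W$.

\begin{theorem}\label{thm-main}
For any ring spectrum $E$ and any real number $m$, each of the
following is a generic property of a spectrum $X$.
\begin{itemize}
\item[(i)] For some $r$ and $b$, the group $E_{r}^{s,t}(X)$ is zero
whenever $s \geq m(t-s)+b$.
\item[(ii)] For some $r$ and $b$, the group $E_{r}^{s,t}(X \wedge W)$
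is zero whenever $W$ is finite and $s \geq m(t-s-\conn{W})+b$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] In \cite{hps}, the spectrum $E$ is subject to the usual
convergence hypotheses, and all spectra are $E$-complete, meaning that
their Adams towers have contractible homotopy limit.  That statement
follows from Theorem~\ref{thm-main} by restricting to $E$-complete
spectra.
\item[(b)] The constants are explicit.  Given a cofibration
$X \to Y \to Z$, if $X$ satisfies (i) or (ii) with constants $(r,b)$
and $Z$ satisfies the same condition with $(r',b')$, then $Y$ satisfies
it with $(r+r'-1,\, \max(b+r'-1,b'))$.
\end{itemize}
\end{remark}

The earlier proofs known to us first trade the vanishing line for a
nilpotence condition on the maps in a tower.  In \cite{hps}, (i) and
(ii) are shown to be equivalent to two such conditions.  This takes
four implications, each with two cases depending on the slope.  It uses
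an inverse limit argument, which is where completeness enters, and for
(ii) it uses Spanier--Whitehead duality.  Mathew \cite[\S3]{mathew}
treats horizontal lines for general towers by way of derived exact
couples and inverse systems.  Burklund, Hahn, and Senger
\cite[\S11]{bhs} recover versions of the theorem by expressing
vanishing lines as bounds on $\tau$-torsion in synthetic homotopy
groups.

The proof below has no such translation step.  It consists of one short
lemma and one diagram chase, both in a single stem $t-s$ and a finite
range of filtrations.  It needs no limits, no duality, and no cases,
and (ii) is a formal consequence of the argument for (i).

The tools are not new.  The image formula \eqref{eqn-image} goes back
to Cartan and Eilenberg \cite[XV.7]{ce}.  Lemma~\ref{lemma-main} is a
consequence of the fact that such images are iterated extensions of
smaller ones, which Matschke \cite[\S2.2]{matschke} calls the extension
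property; we prove the case we need.  The chase is the one used in
\cite{hps}, familiar also from the theory of ghost maps
\cite{christensen}.  Our contribution is to run it on finite
subquotients of the tower, where its outcome is already the vanishing
of an $E_{r}$-term.

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

Although $E_{r}$ is not an exact functor, it is the image of a map
between two exact functors.  The plan is to write this map as a
composite of two others, and to see that in a cofibration
$X \to Y \to Z$ the first is zero for $Z$ and the second is zero for
$X$.

We begin with notation.  Let $\overline{E}$ be the fiber of the unit
$S^{0} \to E$.  The Adams tower of $X$ consists of the spectra
$F_{s}X = \overline{E}^{\wedge s} \wedge X$ for $s \geq 0$, with the
maps $F_{s+1}X \to F_{s}X$ induced by $\overline{E} \to S^{0}$.  We
extend it by identity maps, so that $F_{s}X = X$ for $s<0$.  The Adams
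spectral sequence is that of the homotopy exact couple of this tower.

Represent the tower of $S^{0}$ by an actual sequence of maps of
spectra.  For $i \leq j$, let $F_{i}X/F_{j}X$ be the smash product of
$X$ with the mapping cone of $F_{j}S^{0} \to F_{i}S^{0}$.  Having fixed
an integer $n$, put
\[
H(i,j) = H_{X}(i,j) = \pi_{n}(F_{i}X/F_{j}X).
\]
Lowering indices gives maps $H(i,j) \to H(i',j')$ for $i' \leq i$ and
$j' \leq j$.  These are natural in $X$, and a composite of such maps is
again the map that lowers indices.  Each $H_{X}(i,j)$ is a homological
functor of $X$, and for $i \leq j \leq k$ the long exact sequence of a
triple contains the exact sequence
\begin{equation}\label{eqn-triple}
H(j,k) \to H(i,k) \to H(i,j).
\end{equation}

For $r \geq 0$ we have
\begin{equation}\label{eqn-image}
E_{r+1}^{s,s+n}(X) \cong
\im \bigl( H(s,s+r+1) \to H(s-r,s+1) \bigr).
\end{equation}
Indeed, this map factors through $H(s,s+1) = E_{1}^{s,s+n}(X)$.  By the
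long exact sequences of pairs and triples, the image of $H(s,s+r+1)$ in
$H(s,s+1)$ consists of the classes whose boundary in
$\pi_{n-1}F_{s+1}X$ lifts to $\pi_{n-1}F_{s+r+1}X$.  Likewise, the
kernel of $H(s,s+1) \to H(s-r,s+1)$ consists of the classes coming from
$\ker(\pi_{n}F_{s}X \to \pi_{n}F_{s-r}X)$.  These are the cycles and
boundaries whose quotient is $E_{r+1}^{s,s+n}(X)$.

The lemma extends \eqref{eqn-image}, as a vanishing statement, from one
filtration to several consecutive ones.

\begin{lemma}\label{lemma-main}
Let $r \geq 0$ and $i \leq j$.  If $E_{r+1}^{p,p+n}(X) = 0$ for
$i \leq p < j$, then the map $H(i,j+r) \to H(i-r,j)$ is zero.
\end{lemma}

\begin{proof}
For $i \leq p \leq j$, define a subgroup $I_{p}$ of $H(i-r,j+r)$ by
\begin{align*}
I_{p} &= \im \bigl( H(p,j+r) \to H(i-r,j+r) \bigr) \\
      &= \ker \bigl( H(i-r,j+r) \to H(i-r,p) \bigr);
\end{align*}
the two descriptions agree by \eqref{eqn-triple}.  If $p<j$, the middle
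map in
\[
H(p,j+r) \to H(p,p+r+1) \to H(p-r,p+1) \to H(i-r,p+1)
\]
is zero by \eqref{eqn-image}.  So the composite is zero, which says
that $I_{p} \subseteq I_{p+1}$.  Therefore $I_{i} \subseteq I_{j}$, and
this is the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Say that $X$ satisfies $V(r,b)$ if $E_{r+1}^{s,s+n}(X) = 0$ for all $s$
and $n$ with $s \geq mn+b$.  Property (i) is that $V(r,b)$ holds for
some $r \geq 0$ and some $b$.  We claim the following.
\begin{itemize}
\item[(1)] If $X$ satisfies $V(r,b)$, so does every retract of $X$.
\item[(2)] If $X$ satisfies $V(r,b)$, then $\Sigma^{k}X$ satisfies
$V(r,b-km)$ for every integer $k$.
\item[(3)] If $X \to Y \to Z$ is a cofibration, $X$ satisfies $V(q,b)$,
and $Z$ satisfies $V(r,b')$, then $Y$ satisfies
$V(q+r,\max(b+r,b'))$.
\end{itemize}
The first two hold because $E_{r+1}^{s,t}$ is a functor and
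$E_{r+1}^{s,t}(\Sigma^{k}X) \cong E_{r+1}^{s,t-k}(X)$.

To prove (3), fix $n$ and $s$ with $s \geq mn+\max(b+r,b')$.  Then
\begin{equation}\label{eqn-local}
\begin{aligned}
E_{q+1}^{p,p+n}(X) &= 0 \quad \text{for } s-r \leq p \leq s, \\
E_{r+1}^{p,p+n}(Z) &= 0 \quad \text{for } s \leq p \leq s+q.
\end{aligned}
\end{equation}
The cofibration gives a commutative diagram whose middle row is exact:
\[
\begin{CD}
 @. H_{Y}(s,s+q+r+1) @>>> H_{Z}(s,s+q+r+1) \\
@. @VV{\alpha}V @VV{0}V \\
H_{X}(s-r,s+q+1) @>>> H_{Y}(s-r,s+q+1) @>>> H_{Z}(s-r,s+q+1) \\
@VV{0}V @VV{\beta}V @. \\
H_{X}(s-q-r,s+1) @>>> H_{Y}(s-q-r,s+1) @.
\end{CD}
\]
The two maps marked $0$ vanish by \eqref{eqn-local} and
Lemma~\ref{lemma-main}.  On the right, the lemma is applied to
$E_{r+1}(Z)$ with $(i,j) = (s,s+q+1)$; on the left, it is applied to
$E_{q+1}(X)$ with $(i,j) = (s-r,s+1)$.  By exactness, every element in
the image of $\alpha$ comes from $H_{X}(s-r,s+q+1)$, and so is killed
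by $\beta$.  Hence, by \eqref{eqn-image},
\[
E_{q+r+1}^{s,s+n}(Y) \cong \im(\beta\alpha) = 0.
\]
This proves (3).  Up to suspension, any term of a cofibration can be
rotated into the middle, so (1)--(3) show that (i) is generic.

Property (ii) is that, for some $r$ and $b$, the spectrum $X \wedge W$
satisfies $V(r,b-m\conn{W})$ for every finite $W$.  Smashing with $W$
preserves retracts, suspensions, and cofibrations, and the rules
(1)--(3) are unaffected when $m\conn{W}$ is subtracted from all the
intercepts.  So these rules hold for (ii) with the same constants, and
(ii) is generic as well.
\end{proof}

The vanishing lines entered the diagram chase only through
\eqref{eqn-local}.  We have therefore also proved a statement about
finitely many groups in one stem, which can be applied to vanishing
regions of any shape.

\begin{corollary}
Let $X \to Y \to Z$ be a cofibration, and let $n$, $s$, $q$, and $r$ be
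integers with $q,r \geq 0$.  If \eqref{eqn-local} holds, then
$E_{q+r+1}^{s,s+n}(Y) = 0$.
\end{corollary}

\begin{thebibliography}{HPS99}

\bibitem[BHS23]{bhs}
R.~Burklund, J.~Hahn, and A.~Senger, \emph{On the boundaries of highly
connected, almost closed manifolds}, Acta Math. \textbf{231} (2023);
arXiv:1910.14116.

\bibitem[CE56]{ce}
H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton
University Press, 1956.

\bibitem[Chr98]{christensen}
J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms,
ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[HPS99]{hps}
M.~J. Hopkins, J.~H. Palmieri, and J.~H. Smith, \emph{Vanishing lines
in generalized Adams spectral sequences are generic}, Geom. Topol.
\textbf{3} (1999), 155--165; first version, arXiv:math/9803068.

\bibitem[Mat15]{mathew}
A.~Mathew, \emph{A thick subcategory theorem for modules over certain
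ring spectra}, Geom. Topol. \textbf{19} (2015); arXiv:1311.3940.

\bibitem[Mts13]{matschke}
B.~Matschke, \emph{Successive spectral sequences}, arXiv:1308.3187.

\end{thebibliography}

\end{document}
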